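\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hi}{\mathrm{Ho}_\infty}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ndg}{\mathrm{N}_{\mathrm{dg}}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cX}{\mathbf{X}}
\newcommand{\dg}{\mathbf{dgCat}}
\newcommand{\dgu}{\mathbf{dgCat^u}}
\newcommand{\dgc}{\mathbf{dgCat^c}}
\newcommand{\AC}{\mathbf{A_\infty Cat}}
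\newcommand{\ACu}{\mathbf{A_\infty Cat^u}}
\newcommand{\ACc}{\mathbf{A_\infty Cat^c}}
\newcommand{\Funu}{\mathbf{Fun^u}}
\newcommand{\Funn}{\mathbf{Fun^n}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Un}{\mathsf{U^n}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}

\title[Localizations at homotopy equivalences]{Localizations of the categories of $A_\infty$ categories at homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Ornaghi and Stellari proved that dg and $A_\infty$ categories over a commutative ring have equivalent $\infty$-categorical localizations at quasi-equivalences. We show that, over any commutative dg ring, dg categories, strictly unital and unital $A_\infty$ categories have equivalent localizations at every class of weak equivalences containing the homotopy isomorphisms. Among the saturated classes which are stable under the bar-cobar construction, this condition is also necessary. The localization at homotopy equivalences is closed symmetric monoidal, and its internal Homs are categories of unital $A_\infty$ functors, with no projectivity assumption. We identify it with the $\infty$-category of categories enriched in complexes up to homotopy equivalence.
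\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines how much has to be inverted before dg categories and $A_\infty$ categories describe the same homotopy theory. The categories to be compared form the diagram of inclusions
\begin{equation}\label{eq:incl}\tag{1}
\vcenter{\xymatrix{
\dg\ar[r]\ar[d]&\dgu\ar[r]\ar[d]&\dgc\ar[d]\\
\AC\ar[r]&\ACu\ar[r]&\ACc.}}
\end{equation}
The top row consists of dg categories and the bottom row of $A_\infty$ categories. From left to right, objects and functors are strictly unital, unital and cohomologically unital. Canonaco, Ornaghi and Stellari \cite[Theorem A]{COS2} proved that, over a commutative ring, all six have the same $\infty$-categorical localization at quasi-equivalences.

When the base is not a field, this localization forgets information that $A_\infty$ functors can see. For instance, $\ZZ/2$ is quasi-isomorphic to its Koszul resolution over $\ZZ$, yet it admits no unital $A_\infty$ functor to it (see \cite[Section 1.1]{Tan}). Finer notions are available. A functor is a \emph{homotopy isomorphism} if it is bijective on objects and induces chain homotopy equivalences on the complexes of morphisms. If bijectivity is relaxed to essential surjectivity on $H^0$, it is a \emph{homotopy equivalence}.

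We work over a commutative dg ring $\K$. Besides ordinary rings, this covers periodic gradings (take $\K=R[u^{\pm1}]$ with $u$ of even degree) and derived bases. Our first result is the following.

\begin{thmInt}\label{thmA}
Let $\W$ be a class of morphisms with the 2-out-of-3 property.
\begin{enumerate}
\item If $\W\subseteq\ACu$ contains the homotopy isomorphisms, all functors in the left square of \eqref{eq:incl} induce equivalences of the $\infty$-categorical localizations at $\W$.
\item If $\W\subseteq\ACc$ contains the quasi-isomorphisms, so do all functors in \eqref{eq:incl}.
\end{enumerate}
The same holds for algebras in place of categories.
\end{thmInt}

Taking for $\K$ a ring and for $\W$ the quasi-equivalences, we recover \cite[Theorem A]{COS2}.

Part (1) has a converse. Call a class \emph{saturated} if it consists of all the morphisms inverted by some functor. Let $\Un$ be the bar-cobar construction and $\gamma_\cA\colon\cA\to\Un(\cA)$ the canonical functor.

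\begin{thmInt}\label{thmB}
For a saturated class $\W\subseteq\ACu$ the following are equivalent.
\begin{enumerate}
\item $\W$ contains the homotopy isomorphisms.
\item $\W$ contains $\gamma_\cA$ for every $\cA\in\ACu$.
\item $\Un(\W)\subseteq\W$, and all functors in the left square of \eqref{eq:incl} induce equivalences of the localizations at $\W$.
\end{enumerate}
\end{thmInt}

The condition $\Un(\W)\subseteq\W$ cannot be omitted from (3), by Proposition~\ref{exotic}. Moreover, the quasi-isomorphisms in Theorem~\ref{thmA}(2) cannot be replaced by the smaller class attached to a proper thick subcategory of acyclic complexes, by Proposition~\ref{cusharp}.

Now let $\HH$ be the localization of $\dg$ at homotopy equivalences, and $\QQ$ its localization at quasi-equivalences. By Theorem~\ref{thmA} we may regard unital $A_\infty$ categories as objects of both. Kontsevich's description of the internal Homs of $\QQ$ by $A_\infty$ functors, proved in \cite{COS2}, requires a resolution of the source. In $\HH$ it holds as it stands. Write $\Funu(\cA,\cB)$ for the dg category of unital $A_\infty$ functors, $\Ndg$ for the dg nerve and $(-)^\simeq$ for the maximal $\infty$-groupoid.

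\begin{thmInt}\label{thmC}
The underived tensor product of dg categories makes $\HH$ a closed symmetric monoidal $\infty$-category. For every unital $A_\infty$ category $\cA$ and every dg category $\cB$, the internal Hom from $\cA$ to $\cB$ is $\Funu(\cA,\cB)$, and
\[
\Map_\HH(\cA,\cB)\simeq\Ndg\bigl(\Funu(\cA,\cB)\bigr)^\simeq .
\]
Under this equivalence, a functor $\cA\to\cB$ lies in the component of the corresponding vertex.
\end{thmInt}

\subsection*{Applications and further developments}

The theory up to quasi-equivalence sits inside $\HH$, and this gives the exact range of validity of Kontsevich's formula in $\QQ$. Write $F\approx G$ if two functors are isomorphic in $H^0$ of the category of $A_\infty$ functors.

\begin{corInt}\label{corD}\leavevmode
\begin{enumerate}
\item The functor $\HH\to\QQ$ has a fully faithful left adjoint, whose essential image consists of the h-projective categories.
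\item For $\cA\in\ACu$, the functor $\Funu(\cA,-)$ preserves quasi-equivalences of dg categories if and only if $\cA$ is h-projective. In that case it computes the internal Homs from $\cA$ in $\QQ$.
\item If $\K$ is an ordinary ring, the homotopy category of $\HH$ is $\ACu/\!\approx$.
\end{enumerate}
\end{corInt}

There is also a description of $\HH$ which is free of formulas. Let $\KK$ be the monoidal $\infty$-category obtained from complexes by inverting the chain homotopy equivalences.

\begin{thmInt}\label{thmE}
The $\infty$-category $\HH$ is equivalent to the $\infty$-category of small $\KK$-enriched $\infty$-categories in the sense of Gepner and Haugseng.
\end{thmInt}

\subsection*{Related work}

The comparison at quasi-equivalences was begun over a field in \cite{COS1,Pas}, and completed over a ring in \cite{COS2,Tan}. The functors $\U$, $\T$, $\T'$ and $\Q$ in our proof of Theorem~\ref{thmA} come from these papers, and so does the use of natural zigzags. What is new in that proof is the strength of the comparison maps. In \cite[Proposition 3.5]{COS2} the map $\cA\to\U(\cA)$ is shown to be a homotopy isomorphism when the units of $\cA$ split. In \cite[Lemma 3.14]{COS2} the map $\cA\to\T(\cA)$ is shown to be a quasi-isomorphism. We prove, by different arguments, that both are always homotopy isomorphisms.

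Homotopy equivalences of unital $A_\infty$ categories were studied by Lyubashenko \cite{Lyu}. The Yoneda embedding rectifies each single such category up to homotopy isomorphism \cite{BLM}. An analogous relative theory for modules is in \cite{Nic}.

The closest precursors of Theorem~\ref{thmC} are \cite{COS2} and \cite{Tan}, which, following \cite{To,Fa}, compute internal Homs and mapping spaces in $\QQ$ for h-projective sources. Ornaghi \cite{Orn} proved that, over a ring, the ordinary category $\ACu/\!\approx$ is closed symmetric monoidal, building on the closed multicategory of \cite{BLM}. By Corollary~\ref{corD}(3), Theorem~\ref{thmC} is an $\infty$-categorical counterpart of his result. Our proof uses the two-variable cobar construction of \cite{COS1,COS2}. Theorem~\ref{thmE} is deduced from Haugseng's rectification theorem \cite{Hau}. Finally, Joyce \cite{Joy} has recently constructed $\infty$-categories of $A_\infty$ categories over a ring as explicit simplicial sets. We have not compared them with the localizations studied here.

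\subsection*{Plan of the paper}

Section~\ref{sec:prel} fixes the formalism. Section~\ref{sec:inv} contains a criterion on Drinfeld quotients which is used repeatedly. Theorems~\ref{thmA} and \ref{thmB} are proved in Sections~\ref{sec:A} and \ref{sec:B}, Theorem~\ref{thmC} and Corollary~\ref{corD} in Section~\ref{sec:C}, and Theorem~\ref{thmE} in Section~\ref{sec:E}.

\subsection*{Notation and conventions}

A \emph{complex} is a dg $\K$-module, with differential of degree $1$. Maps, homotopies and tensor products are $\K$-linear and obey the Koszul rule, and $|f|$ is the degree of $f$. A complex $M$ is \emph{h-projective} if $\Hom(M,-)$ preserves acyclicity. A category is h-projective if its complexes of morphisms are. Dg and $A_\infty$ categories have sets of objects. Unless qualified, dg categories and dg functors are strictly unital.

Localizations are formed in a larger universe. We write $\Hi(\mathcal C,\W)$ for the $\infty$-categorical localization of $\mathcal C$ at those of its morphisms which lie in $\W$, and $\Ho(\mathcal C,\W)$ for its homotopy category.

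\section{Preliminaries on $A_\infty$ categories and twisting cochains}\label{sec:prel}

\subsection{Categories and units}

A \emph{non-unital $A_\infty$ category} $\cA$ consists of a set of objects, complexes $\cA(x,y)$, and a differential $b$ making the reduced tensor cocategory $\B\cA$ on $\cA[1]$ a dg cocategory, with $b[f]=-[df]$. Elements of $\B\cA$ are sums of words $[f_n|\cdots|f_1]$, where $[f]$ has degree $|f|-1$. Let $\beta$ be $b$ followed by the projection onto words of length one. Composition is defined by $\beta[f|g]=(-1)^{|f|}[fg]$. We get a non-unital dg category when $\beta$ vanishes in length $>2$.

A functor $F\colon\cA\to\cB$ is a morphism of dg cocategories $\B\cA\to\B\cB$. Its components are denoted by $F^n$, and $F$ is \emph{strict} if $F^n=0$ for $n>1$. The functors in the top row of \eqref{eq:incl} are the strict ones.

We say that $\cA$ is \emph{cohomologically unital} if $H^*(\cA)$ has identities. Every cocycle representing an identity is then called a \emph{unit}. If left and right composition with units are homotopic to the identity, $\cA$ is \emph{unital}. In both cases, the functors considered are those sending units to units.

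A \emph{strict unit} $1_x$ is a two-sided identity for composition such that $\beta$ vanishes on the words of length $\ne2$ containing it. A \emph{strictly unital} functor preserves strict units, and its higher components vanish on the words containing one. Adjoining strict units freely to $\cA$ gives $\cA^+$.

\emph{Quasi-isomorphisms} and \emph{quasi-equivalences} are defined like homotopy isomorphisms and homotopy equivalences, with $F^1$ only required to be a quasi-isomorphism. Composition in $\cA$ is associative up to homotopy, and $F^1$ respects it up to homotopy. Two facts follow. First, if $\cA\to\cB$ is a homotopy isomorphism and one of $\cA,\cB$ is unital, then both are, and so is the functor. Second, homotopy equivalences are the functors inducing equivalences of the associated categories enriched in the homotopy category of complexes. In particular they have the 2-out-of-3 property.

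\subsection{Twisting cochains and categories of functors}

Homogeneous maps from a dg cocategory $C$ to a non-unital dg category $\cB$, lying over maps of objects, have a differential and a convolution product:
\[
\partial\phi=d\phi-(-1)^{|\phi|}\phi b,\qquad(\phi*\psi)(c)=\sum(-1)^{|\psi||c'|}\phi(c')\psi(c'').
\]
A \emph{twisting cochain} is a map $\tau$ of degree $1$ with $\partial\tau+\tau*\tau=0$. The cobar construction $\Omega C$ is the free non-unital category on generators $\gen c$, and $c\mapsto\gen c$ is the universal twisting cochain.

Non-unital functors $\cA\to\cB$ are the same as twisting cochains $\B\cA\to\cB$, and we identify the two. Hence $\Un=\Omega\B$ is left adjoint to the inclusion of non-unital dg categories into non-unital $A_\infty$ categories. We call the unit $\gamma$ and the counit $\alpha$. The counit kills the generators $\gen w$ with $w$ of length $>1$.

Let $\B^+\cA$ be $\B\cA$ with an empty word $\emptyset$ added at each object. For a dg category $\cB$, the dg category $\Funn(\cA,\cB)$ has the twisting cochains as objects. A morphism $\theta\colon\tau\to\tau'$ is a map $\B^+\cA\to\cB$. Composition is $*$, and the differential is
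\begin{equation}\label{eq:D}
D\theta=\partial\theta+\tau'*\theta-(-1)^{|\theta|}\theta*\tau .
\end{equation}
We write $\theta^0$ for the values of $\theta$ on the empty words. For unital $\cA$, the unital functors span $\Funu(\cA,\cB)$.

Let $\cB$ be non-unital again, let $\tau\colon\B\cA\to\cB$ be a twisting cochain, and let $h\colon\B\cA\to\cB$ have degree $0$ and the same map on objects. Then $1+h$ is invertible for $*$. Conjugating $\partial+\tau$ by it gives a twisting cochain $\tau'=h\cdot\tau$, characterized by $D(1+h)=0$, that is, by
\begin{equation}\label{eq:gauge}
\tau'=\tau-\partial h-\tau'*h+h*\tau .
\end{equation}
We say that $\tau'$ is \emph{homotopic} to $\tau$. Their first components are chain homotopic. For a non-unital dg functor $G$ we have $G(h\cdot\tau)=(Gh)\cdot(G\tau)$.

\subsection{Standard tools}

The first lemma is a variant of \cite[Lemma 2.3]{COS2}.

\begin{lem}\label{filt}
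Let $M$ be a complex whose underlying graded module is $\bigoplus_{n\ge0}M_n$, with $d$ preserving each $\bigoplus_{i\le n}M_i$, or $\prod_{n\ge0}M_n$, with $d$ preserving each $\prod_{i\ge n}M_i$. If each $M_n$, with the induced differential, is contractible, then so is $M$. Hence a filtered chain map between two complexes of the same one of these types is a homotopy equivalence if it induces one on each graded piece.
\end{lem}

\begin{proof}
Assemble the contractions into a map $h$. Then $dh+hd=1+\nu$, where $\nu$ strictly lowers the index in the first case and strictly raises it in the second. So $1+\nu$ is a null-homotopic automorphism. For the last assertion, pass to the cone.
\end{proof}

The second is the usual obstruction argument for twisting cochains (compare \cite{LH} and \cite[Theorem 8.8]{Lyu}).

\begin{lem}\label{lift}
Let $G\colon\cB\to\cB'$ be a non-unital dg functor, and let $\tau'\colon\B\cA\to\cB'$ be a twisting cochain with object map $f'$. Suppose given objects $fa\in\cB$ and closed elements $u_a\in\cB'^+(Gfa,f'a)$ of degree $0$ such that all the maps
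\[
\cB(fa,fa')\to\cB'(Gfa,f'a'),\qquad\phi\mapsto u_{a'}G(\phi)
\]
are homotopy equivalences. Then there are a twisting cochain $\tau\colon\B\cA\to\cB$ with object map $f$ and a map $h\colon\B\cA\to\cB'$ of degree $0$ such that $\theta=u+h$ satisfies $\partial\theta+\tau'*\theta-\theta*G\tau=0$.
\end{lem}

\begin{proof}
For arbitrary $\tau$ and $h$, put $R=\partial\tau+\tau*\tau$ and $S=\partial\theta+\tau'*\theta-\theta*G\tau$. Then
\[
\partial R=R*\tau-\tau*R,\qquad\partial S=-\tau'*S-S*G\tau-\theta*GR .
\]
Suppose that $R$ and $S$ vanish in length $<n$; this is automatic for $n=1$. Let $R_n,S_n$ be their restrictions to length $n$. Let $\partial_1$ be the differential on maps out of $\cA[1]^{\otimes n}$ induced by the differentials of the complexes of morphisms. The identities above give $\partial_1R_n=0$ and $\partial_1S_n=-uGR_n$.

By hypothesis, $\phi\mapsto uG\phi$ is a quasi-isomorphism for $\partial_1$. So there are $\phi$ and $k$, supported in length $n$, with $\partial_1\phi=-R_n$ and $\partial_1k-uG\phi=-S_n$. Adding $\phi$ to $\tau$ and $k$ to $h$ makes $R$ and $S$ vanish in length $\le n$. We conclude by induction.
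\end{proof}

Finally, functors preserving weak equivalences descend to the localizations. So do natural transformations between them, since localization commutes with finite products (see \cite[Section 2.1]{Tan}). We use two consequences for a pair of such functors $F,G$ in opposite directions.
\begin{itemize}
\item[(L1)] If $GF$ and $FG$ are joined to the identities by zigzags of natural weak equivalences, then $F$ and $G$ induce inverse equivalences \cite[Proposition 3.1]{COS2}.
\item[(L2)] Suppose that, on the localizations, we have $\eta\colon\id\to GF$ and $\varepsilon\colon FG\to\id$ such that $\varepsilon F\circ F\eta$ and $G\varepsilon\circ\eta G$ are objectwise invertible. Then $F$ is left adjoint to $G$. Indeed, $\eta$ and $\varepsilon$ give maps between $\Map(FX,Y)$ and $\Map(X,GY)$, both of whose composites are equivalences.
\end{itemize}

\section{Inverting endomorphisms in a dg category}\label{sec:inv}

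Let $\cD$ be a dg category and $E$ a set of closed endomorphisms of degree $0$. Enlarge $\cD$ to $\widetilde\cD$ by adding a cone $C_e$ for each $e\in E$. Following Drinfeld \cite{Dr}, freely adjoin endomorphisms $\epsilon_e$ of $C_e$ of degree $-1$, with $d\epsilon_e=1$. Let $\cD[E^{-1}]$ be the full subcategory of the result on the objects of $\cD$. As a graded module, $\cD[E^{-1}](x,y)$ is the sum of $\cD(x,y)$ and of the modules
\begin{equation}\label{eq:Dr}
\widetilde\cD(C_{e_n},y)\otimes\K\epsilon_{e_n}\otimes\widetilde\cD(C_{e_{n-1}},C_{e_n})\otimes\cdots\otimes\K\epsilon_{e_1}\otimes\widetilde\cD(x,C_{e_1})
\end{equation}
for $n\ge1$ and $e_1,\dots,e_n\in E$. The construction is functorial in the pair $(\cD,E)$, and the elements of $E$ become invertible in $H^0(\cD[E^{-1}])$.

\begin{prop}\label{ideal}
Let $\cI\subseteq\cD$ be a two-sided dg ideal such that each $\cI(x,y)$ is a direct summand of $\cD(x,y)$ as a graded module. Assume the following.
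\begin{enumerate}
\item For every $e\colon z\to z$ in $E$, left composition with $e$ is a homotopy equivalence of each $\cI(x,z)$.
\item Every object $x$ has a closed element $u_x\in\cI(x,x)$ of degree $0$, invertible in $H^0(\cD[E^{-1}])$, such that right composition with $u_x$ is a homotopy equivalence of each $\cI(x,y)$.
\end{enumerate}
Then $\cI\to\cD[E^{-1}]$ is a homotopy isomorphism.
\end{prop}

\begin{proof}
Let $\cI(x,C_e)\subseteq\widetilde\cD(x,C_e)$ consist of the morphisms with components in $\cI$. It is the cone of the map in (1), hence it is contractible.

Put $N=\cD[E^{-1}](x,y)$. Let $M\subseteq N$ be the sum of $\cI(x,y)$ and of the submodules of \eqref{eq:Dr} in which the last factor is $\cI(x,C_{e_1})$. Since $\cI$ is an ideal, $M$ is a subcomplex. Filter it by $n$. The graded pieces with $n\ge1$ are sums of tensor products having a contractible factor. So $\cI(x,y)\to M$ is a homotopy equivalence by Lemma~\ref{filt}.

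Let $j\colon M\to N$ be the inclusion. Right composition with $u_x$ defines a chain map $r\colon N\to M$. The composite $jr$ is a homotopy equivalence because $u_x$ is invertible in $H^0$. The composite $rj$ preserves $\cI(x,y)$ and is a homotopy equivalence on it by (2), so it is one on $M$. Therefore $j$ is a homotopy equivalence.
\end{proof}

For $\cA\in\dgu$ and $\cB\in\dg$, set
\[
\T(\cA)=\cA^+[\{\text{units of }\cA\}^{-1}],\qquad\T'(\cB)=\cB[\{\text{units of }\cB\}^{-1}].
\]
As all units are used, these are functors with values in $\dg$. They are the constructions of \cite{Tan} and \cite[Section 3.2]{COS2}.

\begin{lem}\label{TT}
The natural functors $\cA\to\T(\cA)$ and $j_\cB\colon\cB\to\T'(\cB)$ are homotopy isomorphisms.
\end{lem}

\begin{proof}
Apply Proposition~\ref{ideal} to the ideals $\cA\subseteq\cA^+$ and $\cB\subseteq\cB$, taking for $u_x$ any unit.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

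Every construction in this section preserves sets of objects, so the statement for algebras needs no separate proof. We use without comment that, by 2-out-of-3, a functor joined to the identity by natural weak equivalences preserves weak equivalences.

\subsection{Dg vs.\ $A_\infty$ categories}

For $\cA\in\AC$, let $\U(\cA)$ be the quotient of $\Un(\cA)^+$ by the dg ideal generated by the elements $\gen{[1_x]}-1$ and by the $\gen w$, where $w$ has length $>1$ and contains a strict unit. Dg functors out of $\U(\cA)$ correspond to strictly unital twisting cochains. So $\U$ is left adjoint to $\dg\to\AC$. Let $\rho_\cA\colon\cA\to\U(\cA)$ be the unit.

\begin{prop}\label{rho}
For every $\cA\in\AC$, the functor $\rho_\cA$ is a homotopy isomorphism. For every non-unital $A_\infty$ category $\cA$, so is $\gamma_\cA$.
\end{prop}

\begin{proof}
The idea is to let $\U(\cA)$ act on the cone of $\rho_\cA^1$. Let $\tau\colon\B\cA\to\U(\cA)$ be the twisting cochain of $\rho_\cA$, and fix an object $x$. The cone is
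\[
Z(y)=\U(\cA)(x,y)\oplus\cA(x,y)[1],\qquad d_Z(u,[f])=(du+\tau[f],\,\beta[f]).
\]
For $w\in\B\cA(y,z)$, define $t(w)\colon Z(y)\to Z(z)$ by
\[
t(w)(u,[f])=\bigl(\tau(w)u+\tau[w|f],\ \beta[w|f]\bigr),
\]
where $[w|f]$ denotes concatenation.

We claim that $t$ is a twisting cochain with values in the dg category whose morphisms are the complexes $\Hom(Z(y),Z(z))$. Setting $t(\emptyset)=d_Z$, the equation to be checked is
\[
t(bw)+\sum_{w=[w'|w'']}(-1)^{|w'|}t(w')t(w'')=0,
\]
where $w'$ and $w''$ may be empty. On $(u,0)$ it holds because $\tau$ is a twisting cochain. On $(0,[f])$ we use
\[
b[w|f]=[bw|f]+\sum_{w=[w'|w'']}(-1)^{|w'|}\bigl[w'\,\big|\,\beta[w''|f]\bigr].
\]
The two components of the left-hand side are then $(\partial\tau+\tau*\tau)[w|f]$ and $\beta b[w|f]$. Both vanish, which proves the claim.

Since $\cA$ and $\tau$ are strictly unital, $t[1_y]$ is the identity, and $t$ vanishes on longer words containing a strict unit. Thus $Z$ is a left dg $\U(\cA)$-module. The action on its first summand is composition, as one sees on generators.

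The element $\zeta=(0,[1_x])\in Z(x)$ satisfies $d_Z\zeta=(1,0)$. Put $\psi(u)=(-1)^{|u|}u\cdot\zeta$ for $u\in\U(\cA)(x,y)$. The Leibniz rule gives $d_Z\psi(u)+\psi(du)=(u,0)$. Write $\psi(u)=(h(u),[p(u)])$. The two components of the last equation say that $p$ is a chain map and that
\[
\id-\rho^1_\cA\,p=dh+hd .
\]
Furthermore $[p\rho^1_\cA(f)]=(-1)^{|f|}\beta[f|1_x]=[f]$. So $p$ is a homotopy inverse of $\rho_\cA^1$.

For non-unital $\cA$, the universal properties give $\U(\cA^+)=\Un(\cA)^+$, and $\gamma^1_\cA$ is a direct summand of $\rho^1_{\cA^+}$.
\end{proof}

The counits of the two adjunctions are retractions of the units, so they are homotopy isomorphisms as well. In particular $\Un$ preserves unitality and cohomological unitality. By (L1), the first two vertical functors in \eqref{eq:incl} induce equivalences in the setting of Theorem~\ref{thmA}(1), and all three do in the setting of Theorem~\ref{thmA}(2).

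\subsection{Strictly unital vs.\ unital categories}

On $\dgu$, Lemma~\ref{TT} gives a natural homotopy isomorphism $\cA\to\T(\cA)$. For $\cB\in\dg$, the dg functor $\cB^+\to\cB$ induces a natural zigzag in $\dg$
\[
\cB\xrightarrow{j_\cB}\T'(\cB)\longleftarrow\T(\cB).
\]
The second arrow, composed with $\cB\to\T(\cB)$, is $j_\cB$. So both arrows are homotopy isomorphisms. By (L1), $\dg\to\dgu$ induces an equivalence. This proves Theorem~\ref{thmA}(1).

\subsection{Unital vs.\ cohomologically unital categories}

Here the argument of \cite[Section 3.3]{COS2} carries over to a dg ring. We include it for completeness.

\begin{lem}\label{Q}
There are an endofunctor $\Q$ of the category of non-unital dg categories, with h-projective values, and a natural quasi-isomorphism $q\colon\Q\to\id$. The same holds for $\dg$.
\end{lem}

\begin{proof}
Let $\Q_0$ be the free non-unital (respectively, strictly unital) category on the objects of $\cA$, with no generating morphisms. Given $q\colon\Q_n\to\cA$, consider all pairs consisting of a homogeneous $f\in\cA(x,y)$ and a cocycle $z\in\Q_n(x,y)$ of degree $|f|+1$ with $df=q(z)$. For each pair, freely adjoin a generator $t$ with $dt=z$ and $q(t)=f$. This defines $\Q_{n+1}$. The union $\Q(\cA)$ is functorial, and $q$ is surjective on cocycles and injective on cohomology.

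The words in the generators form a $\K$-basis of the morphisms. Inductively, give each generator a positive integer weight larger than the total weight of every word occurring in its differential. Then the differential of a word is a combination of words of smaller weight. So the complexes of morphisms are semi-free, hence h-projective.
\end{proof}

If $\cA\in\dgc$, composition with a unit is a quasi-isomorphism of each h-projective complex $\Q(\cA)(x,y)$, hence a homotopy equivalence. It is also idempotent up to homotopy, so it is homotopic to the identity. Thus $\Q$ maps $\dgc$ to $\dgu$. If $\W$ contains the quasi-isomorphisms, (L1) applies to $\Q$ and the inclusion $\dgu\to\dgc$. This completes the proof of Theorem~\ref{thmA}.

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

\subsection{Inverting the bar-cobar construction}

The main step shows that a homotopy can be recorded in the generators of a bar-cobar construction.

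\begin{lem}\label{htp}
Let $\Phi$ be a functor on $\ACu$ which inverts every $\gamma_\cA$. Then $\Phi$ identifies homotopic unital $A_\infty$ functors between unital dg categories.
\end{lem}

\begin{proof}
Let $\tau$ and $h\cdot\tau$ be such functors from $\cA$ to $\cB$. Form $\cA'$ by adding to each $\cA(x,x)$ the contractible complex $\K\kappa\oplus\K d\kappa$, where $|\kappa|=0$. Every composition involving the new summands is declared to be zero. The inclusion $\iota\colon\cA\to\cA'$ is a homotopy isomorphism, so $\cA'\in\dgu$. Let $\pi\colon\cA'\to\cA$ be the projection.

Define a map $k\colon\B\cA\to\Un(\cA')$ of degree $0$ by $k(w)=\gen{[\kappa|w]}$, and put
\[
i_0=\gamma_{\cA'}\iota,\qquad i_1=k\cdot i_0 .
\]
Both are unital functors $\cA\to\Un(\cA')$. Since $[\kappa|w]$ has length $>1$, we have $\alpha_{\cA'}k=0$, whence $\alpha_{\cA'}i_0=\alpha_{\cA'}i_1$. Now $\Phi$ inverts $\alpha_{\cA'}$, which is a retraction of $\gamma_{\cA'}$. Therefore $\Phi(i_0)=\Phi(i_1)$.

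As a graded module, $\B\cA'$ decomposes according to whether each letter lies in $\cA$, $\K\kappa$ or $\K d\kappa$. Define $\lambda\colon\B\cA'\to\cB$ of degree $0$ by $\lambda[d\kappa|w]=-h(w)$ for $w\in\B\cA$, and by zero on all other summands. Let $t=\lambda\cdot(\tau\circ\B\pi)$.

Since $\lambda$ vanishes on $\B\cA$, the restriction of $t$ to $\B\cA$ is $\tau$. Moreover $\lambda$ vanishes on $[\kappa|w]$ and on all its subwords, and $b[\kappa|w]=-[d\kappa|w]-[\kappa|bw]$. So \eqref{eq:gauge} gives
\[
t[\kappa|w]=\lambda\bigl(b[\kappa|w]\bigr)=h(w).
\]
Let $G\colon\Un(\cA')\to\cB$ be the non-unital dg functor corresponding to $t$. We have shown that $Gi_0=\tau$ and $Gk=h$, so $Gi_1=h\cdot\tau$. The functor $G$ is unital, because $\tau$ is unital and $i_0$ is a homotopy isomorphism. Hence $\Phi(\tau)=\Phi(G)\Phi(i_0)=\Phi(G)\Phi(i_1)=\Phi(h\cdot\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
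A saturated class has the 2-out-of-3 property. So (1) implies (3), by Proposition~\ref{rho} and Theorem~\ref{thmA}.

Assume (3). The adjunction between $\Un$ and the inclusion descends to $\Ho(\ACu,\W)$ and $\Ho(\dgu,\W)$. Its right adjoint is an equivalence, so its unit $\gamma$ is invertible. As $\W$ is saturated, (2) follows.

Assume (2), and let $\Phi$ be a functor inverting exactly $\W$. Let $G$ be a homotopy isomorphism. We claim that there is a homotopy isomorphism $F$ such that $\Phi(F)$ has a left inverse $\Phi(G)$, after replacing $G$ by $\Un(G)$. This replacement is harmless, since $\Phi(G)$ and $\Phi(\Un G)$ are isomorphic arrows. So suppose that $G\colon\cB\to\cB'$ is in $\dgu$. Apply Lemma~\ref{lift} with $\tau'$ the identity functor of $\cB'$ and $u=1$. We get $F\colon\cB'\to\cB$ such that the identity is homotopic to $GF$. Then $F$ is a homotopy isomorphism, and $\Phi(G)\Phi(F)=\id$ by Lemma~\ref{htp}.

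Thus $\Phi$ sends every homotopy isomorphism to a split epimorphism. In particular the split monomorphism $\Phi(F)$ is invertible, and so is $\Phi(G)$. This proves (1).
\end{proof}

\subsection{The role of the hypotheses}

We first show that Theorem~\ref{thmB} fails without stability under $\Un$.

\begin{prop}\label{exotic}
Let $\K\ne0$ be an ordinary ring, and let $\W$ be the class of functors inverted by $\Psi(\cA)=\bigoplus_{x,y}Z^1(\cA(x,y))$. Then $\W$ does not contain all homotopy isomorphisms, but all functors in the left square of \eqref{eq:incl} induce equivalences of the localizations at $\W$.
\end{prop}

\begin{proof}
We show that $\Psi$ identifies each of the four localizations with the category of $\K$-modules. Fix one of the four categories.

For $\cA$ in it, let $\cA_1$ have objects $(x,i)$, where $x\in\cA$ and the \emph{label} $i$ is $0$ or $1$. The complex of morphisms from $(x,i)$ to $(y,j)$ is zero if $i>j$. Otherwise it is the smart truncation $\tau_{\le j-i}\cA(x,y)$, and we call $j-i$ its \emph{top degree}. For degree reasons, operations, functors and unit homotopies restrict to these subcomplexes. So we have a natural strict functor $\cA_1\to\cA$.

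Call a labelled $A_\infty$ category \emph{thin} if its complexes of morphisms are zero for $i>j$, and otherwise have the form $V\xrightarrow{\id}V$ in degrees $j-i-1$ and $j-i$. Thin categories are unital. A closed map into such a complex vanishes as soon as its component in top degree does. By induction on the arity, $A_\infty$ equations with values in thin complexes therefore need only be checked in top degree. This has two consequences.
\begin{itemize}
\item A thin category amounts to its modules in top degree with arbitrary bilinear compositions. The ternary operation is forced to be their associator.
\item A label-preserving functor from $\cA_1$, or from a thin category, to a thin category amounts to a map of objects and arbitrary linear maps in top degree. Its second component is forced to be their failure to be multiplicative.
\end{itemize}
Being dg, strict or strictly unital can accordingly be read off in top degree.

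Let $\cA_2$ be the thin category with the same modules and compositions in top degree as $\cA_1$. Let $\cA_3$ be the thin category with the same objects and the same morphisms from label $0$ to label $1$. Its other morphisms are zero, except that in the two strictly unital cases each object has endomorphisms $\K1$ in top degree. For a module $V$, define $\Gamma(V)$ like $\cA_3$, with one object of each label and with $V$ in top degree between them. The evident maps in top degree give a natural zigzag
\[
\cA\leftarrow\cA_1\to\cA_2\leftarrow\cA_3\to\Gamma\Psi(\cA)
\]
in the chosen category, and all its arrows lie in $\W$. As $\Psi\Gamma\cong\id$, (L1) applies. Finally, $\Gamma(\K)\to\Gamma(0)$ is a homotopy isomorphism which is not in $\W$.
\end{proof}

Next we consider cohomological units. Let $\mathcal N$ be a thick subcategory of the homotopy category of complexes $K(\K)$, consisting of acyclic complexes. Let $\W_{\mathcal N}\subseteq\ACc$ consist of the functors $F$ which are bijective on objects and for which the cones of the maps $F^1$ lie in $\mathcal N$.

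\begin{prop}\label{cusharp}
The functor $\Hi(\ACu,\W_{\mathcal N})\to\Hi(\ACc,\W_{\mathcal N})$ is an equivalence if and only if $\mathcal N$ contains all acyclic complexes.
\end{prop}

\begin{proof}
Sufficiency is Theorem~\ref{thmA}(2). Conversely, attach to $\cA\in\ACc$ its quiver of objects $\cA(x,y)$ of the Verdier quotient $K(\K)/\mathcal N$, each with the endomorphism given by left composition with a unit. This is a functor which inverts $\W_{\mathcal N}$. For unital $\cA$ the endomorphisms are identities.

An acyclic complex $N$ with zero multiplication is a cohomologically unital algebra, and its endomorphism is zero. If it becomes isomorphic to a unital category, then $\id_N=0$ in $K(\K)/\mathcal N$. Hence $N\in\mathcal N$.
\end{proof}

\section{Internal Homs via $A_\infty$ functors}\label{sec:C}

Throughout this section $\cA\in\ACu$, and we write $\fR=\Funu(\cA,-)$.

\subsection{Categories of functors and homotopy equivalences}

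\begin{lem}\label{White}
Let $\cB$ be a dg category.
\begin{enumerate}
\item A closed morphism $\theta$ of degree $0$ in $\Funn(\cA,\cB)$ is invertible in $H^0$ if every $\theta^0_a$ is invertible in $H^0(\cB)$.
\item The functor $\fR$ preserves homotopy equivalences of dg categories.
\end{enumerate}
\end{lem}

\begin{proof}
Filter the complexes of morphisms by the length of words. This is the product case of Lemma~\ref{filt}. The graded pieces are products of complexes of the form $\Hom(V,\cB(y,z))$, where $V$ is a tensor product of complexes $\cA(a,a')[1]$.

In (1), composition with $\theta$ induces composition with $\theta^0$ on these pieces, so it is a homotopy equivalence. We conclude by Yoneda's lemma in $H^0$.

In (2), let $G\colon\cB\to\cB'$ be a homotopy equivalence. The same filtration shows that $\fR(G)$ induces homotopy equivalences on complexes of morphisms. Given $F'\in\fR(\cB')$, choose objects $fa\in\cB$ and closed morphisms $u_a\colon Gfa\to F'a$ of degree $0$ which are invertible in $H^0$. Lemma~\ref{lift} gives a functor $F\colon\cA\to\cB$ and a closed $\theta\colon GF\to F'$ with $\theta^0=u$. By (1), $\theta$ is invertible. By \eqref{eq:D} in length one, $u$ is a natural isomorphism $H^0(GF)\cong H^0(F')$. So $GF$ is unital, and $F$ is unital because $H^0(G)$ is faithful.
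\end{proof}

\subsection{A tensor product}

For $\cX\in\ACu$, let $C$ be the reduced part of the dg cocategory $\B^+\cX\otimes\B^+\cA$, and put $\cP(\cX,\cA)=(\Omega C)^+$. Its objects are the pairs $(x,a)$. For $f$ in $\cX$ and $g$ in $\cA$, abbreviate
\[
\gen f=\gen{[f]\otimes\emptyset},\qquad\gen g=\gen{\emptyset\otimes[g]}.
\]
These are the first components of non-unital functors $\cX\to\cP(\cX,\cA)$ and $\cA\to\cP(\cX,\cA)$, one for each object of the other category.

Let $E$ be the set of all $\gen e$, where $e$ is a unit of $\cX$ or of $\cA$, and define
\[
\cX\boxtimes\cA=\cP(\cX,\cA)[E^{-1}].
\]
This dg category is functorial for unital $A_\infty$ functors in each variable. The elements of $E$ are idempotent in $H^0$, so they become units of $\cX\boxtimes\cA$.

\begin{prop}\label{EZ}
The natural chain maps
\[
\mu\colon\cX(x,x')\otimes\cA(a,a')\to(\cX\boxtimes\cA)\bigl((x,a),(x',a')\bigr),\qquad f\otimes g\mapsto\gen f\gen g
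\]
are homotopy equivalences. Moreover, $\boxtimes$ preserves homotopy equivalences in each variable.
\end{prop}

\begin{proof}
Let $P_{m,n}\subseteq\cP(\cX,\cA)((x,a),(x',a'))$ be spanned by the monomials with $m$ letters from $\cX$ and $n$ letters from $\cA$. The sums $\bigoplus_{m,n>0}P_{m,n}$ form a dg ideal $\cI$, which contains the image of $\mu$.

Filter $\cI$ by $m+n$. On the graded pieces only the differentials of $\cX$ and $\cA$ and the comultiplication of $C$ survive. Reordering the letters and collecting the shifts by the Koszul rule gives isomorphisms of complexes
\[
P_{m,n}\cong\cX^{\otimes m}(x,x')\otimes\cA^{\otimes n}(a,a')\otimes_\ZZ Z_{m,n}.
\]
Here the tensor powers are those of quivers, and $Z_{m,n}$ is the complex $P_{m,n}$ for $\K=\cX=\cA=\ZZ$. By \cite[Lemma 2.5(2)]{COS2}, applied over $\ZZ$, the complex $Z_{m,n}$ is contractible whenever $m>1$ or $n>1$.

The subcomplex $P_{1,1}$ is the cylinder on $\cX(x,x')\otimes\cA(a,a')$. Its two ends are $\mu$ and $\mu'(f\otimes g)=(-1)^{|f||g|}\gen g\gen f$, and they are joined by the generators $\gen{[f]\otimes[g]}$. By Lemma~\ref{filt}, $\mu$ and $\mu'$ are homotopy equivalences onto $\cI$.

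Let $e$ be a unit of $\cX$. The map $f\mapsto\gen e\gen f$ is homotopic to $f\mapsto\gen{ef}$, hence to $f\mapsto\gen f$. So left composition with $\gen e$, preceded by $\mu$, is homotopic to $\mu$ inside $\cI$. It is therefore homotopic to the identity of $\cI$. Using $\mu'$, the same holds for right composition with $\gen e$. Units of $\cA$ are treated symmetrically.

Proposition~\ref{ideal} now applies with $u_{(x,a)}=\gen e\gen{e'}$, where $e$ and $e'$ are units of $x$ and $a$. It shows that $\cI\to\cX\boxtimes\cA$ is a homotopy isomorphism, which proves the first assertion.

The second follows from the naturality of $\mu$. For essential surjectivity, note that the functors $\cX\to\cX\boxtimes\cA$ and $\cA\to\cX\boxtimes\cA$ are unital, so they preserve isomorphisms in $H^0$.
\end{proof}

Suppose that $\cX$ and $\cA$ are dg categories. Send $\gen f$ to $f\otimes1$, $\gen g$ to $1\otimes g$, and all other generators to zero. This defines a dg functor $\cP(\cX,\cA)\to\cX\otimes\cA$, which maps $E$ to units and is left inverse to $\mu$. By Proposition~\ref{EZ} and Lemma~\ref{TT}, we obtain natural homotopy isomorphisms
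\begin{equation}\label{eq:box}
\cX\boxtimes\cA\longrightarrow\T'(\cX\otimes\cA)\longleftarrow\cX\otimes\cA .
\end{equation}

Return to the general case, and write $\fL=-\boxtimes\cA$.

\begin{prop}\label{adj}
The functor $\Hi(\ACu,\W)\to\Hi(\dg,\W)$ induced by $\fL$ is left adjoint to the functor induced by $\fR$, where $\W$ is the class of homotopy equivalences.
\end{prop}

\begin{proof}
Both functors preserve $\W$, by Lemma~\ref{White} and Proposition~\ref{EZ}.

Let $\cB$ be a dg category. A dg functor $\cP(\cX,\cA)\to\cB$ is a twisting cochain $t\colon C\to\cB$. Its restrictions to $\emptyset\otimes\B\cA$ give an object of $\Funn(\cA,\cB)$ for each $x\in\cX$. The remaining components define $\sigma(w)=t(w\otimes-)$ for $w\in\B\cX$, and their equation is $D\sigma+\sigma b+\sigma*\sigma=0$. Thus we have a bijection, natural in $\cX$ and $\cB$,
\[
\{\text{dg functors }\cP(\cX,\cA)\to\cB\}\cong\{\text{non-unital functors }\cX\to\Funn(\cA,\cB)\}.
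\]

Under this bijection, the dg functors sending $E$ to units correspond to the unital functors $\cX\to\fR(\cB)$. Indeed, the condition on the units of $\cA$ says that the objects land in $\fR(\cB)$. For a unit $e$ of $\cX$, the morphism $\sigma[e]$ is idempotent in $H^0$. So by Lemma~\ref{White}(1) it is a unit if and only if its components $\sigma[e]^0_a$ are.

The canonical functor $\cP(\cX,\cA)\to\fL\cX$ therefore corresponds to a natural unital functor $\eta_\cX\colon\cX\to\fR\fL\cX$. The identity of $\fR\cB$ corresponds to a dg functor $\cP(\fR\cB,\cA)\to\cB$ sending $E$ to units. The latter induces a natural dg functor $\varepsilon_\cB\colon\fL\fR\cB\to\T'(\cB)$.

By the naturality of the bijection, we have
\[
\fR(\varepsilon_\cB)\circ\eta_{\fR\cB}=\fR(j_\cB),
\]
and $\varepsilon_{\fL\cX}\circ\fL(\eta_\cX)$ agrees with $j_{\fL\cX}$ after restriction to $\cP(\cX,\cA)$. In particular these last two functors agree after composition with $\mu$. So $\varepsilon_{\fL\cX}\circ\fL(\eta_\cX)$ is a homotopy isomorphism, by Proposition~\ref{EZ} and Lemma~\ref{TT}. Now apply (L2) to $\eta$ and $j^{-1}\varepsilon$.
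\end{proof}

\subsection{Proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}}

\begin{proof}[Proof of Corollary~\ref{corD}(1)]
A quasi-isomorphism of h-projective complexes is a homotopy equivalence. So the endofunctor $\Q$ of $\dg$ in Lemma~\ref{Q} turns quasi-equivalences into homotopy equivalences, and it induces $\QQ\to\HH$. Moreover, $q_\cB$ is a homotopy equivalence if and only if $\cB$ is h-projective. Apply (L2), with counit $q$ in $\HH$ and with unit $q^{-1}$ in $\QQ$. The unit is invertible, so the left adjoint is fully faithful.
\end{proof}

In particular,
\begin{equation}\label{eq:hp}
\Map_\HH(\cX,\cB)\simeq\Map_\QQ(\cX,\cB)\quad\text{if $\cX$ is h-projective.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The tensor product of dg categories preserves homotopy equivalences in each variable. So it induces a symmetric monoidal structure on $\HH$ \cite[Proposition 4.1.7.4]{Lur}. By \eqref{eq:box}, applied to the dg category $\T\Un(\cA)$, which is homotopy isomorphic to $\cA$, the functor $\fL$ induces tensoring with $\cA$ on $\HH$. Proposition~\ref{adj} then gives the assertions on internal Homs.

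We claim that $\Map_\HH(\K,\cD)\simeq\Ndg(\cD)^\simeq$ for every dg category $\cD$, with the functor selecting an object corresponding to that vertex. Extension and restriction of scalars along $\ZZ\to\K$ both preserve homotopy equivalences, so their adjunction descends to the localizations. We may thus assume $\K=\ZZ$. By \eqref{eq:hp} we may replace $\HH$ by $\QQ$.

By \cite[Proposition 1.3.1.20]{Lur}, $\Ndg$ is a right Quillen functor from Tabuada's model structure \cite{Ta}, in which all objects are fibrant, to the Joyal model structure. Its left adjoint sends $\Delta^0$ to $\ZZ$. A Quillen adjunction induces an adjunction of $\infty$-categorical localizations \cite{Hin}, and the claim follows.

Finally, the functor $\iota\colon\cA\to\K\boxtimes\cA$ is a homotopy isomorphism, because $\mu(1\otimes g)=\gen1\,\iota^1(g)$ and $\gen1$ is a unit. Hence
\[
\Map_\HH(\cA,\cB)\simeq\Map_\HH(\fL\K,\cB)\simeq\Map_\HH(\K,\fR\cB)\simeq\Ndg(\fR\cB)^\simeq .
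\]
If $\widehat F\colon\K\to\fR\cB$ selects the object $F$, then $\varepsilon_\cB\circ\fL(\widehat F)\circ\iota=j_\cB\circ F$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}(2) and (3)]
Suppose that $\cA$ is h-projective. If $\cX$ is h-projective too, then so is $\fL\cX$ by Proposition~\ref{EZ}, and it represents the derived tensor product. Proposition~\ref{adj} and \eqref{eq:hp} give natural equivalences
\[
\Map_\QQ(\fL\cX,\cB)\simeq\Map_\QQ(\cX,\fR\cB).
\]
So $\fR\cB$ is the internal Hom in $\QQ$. Also, $\fR$ sends a quasi-equivalence to a dg functor which is invertible in $\QQ$, that is, to a quasi-equivalence.

Conversely, suppose that $\fR$ preserves quasi-equivalences. Choose a homotopy isomorphism $F\colon\cA\to\cB$ to a dg category. Since $\fR(q_\cB)$ is essentially surjective, there are $F'\colon\cA\to\Q(\cB)$ and a closed morphism $\theta\colon q_\cB F'\to F$ which is invertible in $H^0$. By \eqref{eq:D} in length one, the chain maps
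\[
g\mapsto\theta^0\,(q_\cB F')^1(g)\qquad\text{and}\qquad g\mapsto F^1(g)\,\theta^0
\]
are homotopic. So $(q_\cB F')^1$ is a homotopy equivalence. It factors through an h-projective complex. Hence each $\cA(a,a')$ is a retract, up to homotopy, of an h-projective complex, and is h-projective. This proves (2).

For (3), homotopy equivalences are invertible in $\ACu/\!\approx$ by \cite[Theorem 8.8]{Lyu}. So we get a functor from the homotopy category of $\HH$ to $\ACu/\!\approx$, which is the identity on objects. By Theorem~\ref{thmC} it is bijective on the morphisms whose target is a dg category. Every object is isomorphic to a dg category, so the functor is an equivalence.
\end{proof}

\section{Proof of Theorem~\ref{thmE}}\label{sec:E}

For a monoidal $\infty$-category $\mathcal V$, let $\mathrm{Cat}_\infty^{\mathcal V}$ be the localization of the $\infty$-category $\mathrm{Alg}_{\mathrm{cat}}(\mathcal V)$ of small categorical algebras at the fully faithful and essentially surjective functors \cite{GH}. The monoidal functor from complexes to $\KK$ induces a functor $\HH\to\mathrm{Cat}_\infty^{\KK}$. We show that it is an equivalence.

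We use Haugseng's theorem \cite[Theorem 5.8]{Hau} in the following form. Let $\mathbf V$ be a left proper, tractable, closed symmetric monoidal model category with cofibrant unit, satisfying the monoid axiom. Let $\mathcal V$ be the localization of its cofibrant objects. Then the localization at Dwyer--Kan equivalences of the $\mathbf V$-categories with cofibrant Hom objects maps by an equivalence to $\mathrm{Cat}_\infty^{\mathcal V}$. (Restricting to cofibrant Hom objects does not change the localization, by functorial cofibrant replacement with fixed objects.) We apply this to an increasing family of model structures on complexes.

Let $S$ be a set of complexes containing $\K$ and closed under shifts and tensor products. Call a chain map $f$ a weak equivalence, or a fibration, if $\Hom(P,f)$ is a quasi-isomorphism, or surjective, for all $P\in S$. The maps $0\to\mathrm{Cone}(\id_P)$ detect the fibrations by right lifting, and the maps $P\to\mathrm{Cone}(\id_P)$ detect the trivial fibrations. Relative cell complexes of the former are inclusions of direct summands with contractible complement. By \cite[Theorem 2.1.19]{Hov} we get a combinatorial model category $\mathbf V_S$, in which all objects are fibrant. We check the remaining hypotheses.
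\begin{itemize}
\item Each $P\in S$ is the cokernel of a generating cofibration, so it is cofibrant. Thus $\mathbf V_S$ is tractable and its unit is cofibrant.
\item Cofibrations are split injections of graded modules, and $\Hom(P,-)$ is exact on the corresponding short exact sequences. This gives left properness.
\item The pushout-product of the generating cofibrations for $P$ and $P'$ is a pushout of the one for a shift of $P\otimes P'$. So pushout-products of cofibrations are cofibrations.
\item Trivial cofibrations are inclusions of summands with contractible complement. Such maps are stable under tensor products with complexes, pushouts and transfinite composition. This gives the rest of the pushout-product axiom, and the monoid axiom.
\end{itemize}

The usual path object of a complex is a path object in $\mathbf V_S$. So the weak equivalences between cofibrant objects are the chain homotopy equivalences. Let $\dg_S\subseteq\dg$ consist of the dg categories whose complexes of morphisms are cofibrant in $\mathbf V_S$. Its Dwyer--Kan equivalences form the class $\W$ of homotopy equivalences. Haugseng's theorem gives equivalences
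\begin{equation}\label{eq:S}
\Hi(\dg_S,\W)\xrightarrow{\sim}\mathrm{Cat}_\infty^{\mathcal V_S},
\end{equation}
compatible with the inclusions $S\subseteq S'$.

For $S\subseteq S'$, the identity $\mathbf V_S\to\mathbf V_{S'}$ is a left Quillen functor with invertible derived unit. So the monoidal functor $\mathcal V_S\to\mathcal V_{S'}$ is fully faithful. The sets $S$ form a filtered poset, and every set of complexes is contained in one of them. Since localization commutes with filtered colimits, $\KK$ is the union of the $\mathcal V_S$.

A small categorical algebra has only a set of Hom objects up to equivalence. Hence $\mathrm{Alg}_{\mathrm{cat}}(\KK)$ is the filtered union of its full subcategories $\mathrm{Alg}_{\mathrm{cat}}(\mathcal V_S)$. Likewise, $\dg$ is the filtered union of the $\dg_S$. The functor $\HH\to\mathrm{Cat}_\infty^{\KK}$ is therefore the colimit of the equivalences \eqref{eq:S}, and it is an equivalence. \qed

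\end{document}
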